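\documentclass{article}

\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\mad}{\mathrm{mad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Brooks-type theorem for partitions into parts of small maximum average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$, let $\mad(G)$ be the largest average degree of its subgraphs.
We prove that if $t\ge 2$ and $a_1,\dots,a_t$ are positive reals with sum $m\ge\mad(G)$, then $V(G)$ can be partitioned into $V_1,\dots,V_t$ with $\mad(G[V_i])<a_i$ for all $i$, unless the $a_i$ are integers and $G$ contains $K_{m+1}$, or $t=2$, $a_1=a_2=1$ and $G$ contains an odd cycle.
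This settles the equality case of the recently proved mad conjecture and contains Brooks' theorem.
We also describe all obstructions for list colourings and for bounds that vary from vertex to vertex.
With the same exceptions, for every positive integer $k<\mad(G)$ we compute in polynomial time a set $S$ such that $G[S]$ is $(k-1)$-degenerate and $\mad(G-S)<\mad(G)-k$.
Finally, if $m\ge(1+\eps)\mad(G)$, then the partition $V_1,\dots,V_t$ can be computed in time $2^{O(1/\eps)}$ times a polynomial.
\end{abstract}

\section{Introduction}

An upper bound on the maximum average degree ($\mad$) is a standard assumption in results on vertex partitions of sparse graphs, see e.g.\ \cite{BKY,HS,HW}.
Hendrey, Norin and Wood asked whether $\mad$ is \emph{partitionable}, that is, whether every graph with $\mad(G)<a+b$ splits into two induced subgraphs with $\mad$ smaller than $a$ and $b$, respectively.
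Nadara and Smulewicz \cite{NS} proved that for every positive integer $k\le\mad(G)$ one can compute in polynomial time a set $S$ such that $G[S]$ is $(k-1)$-degenerate and $\mad(G-S)\le\mad(G)-k$. This answers the question for $a\in\{1,2\}$.
Recently Grzesik, Kopfov\'a, Kucheriya, Li and Prorok \cite{GKKLP} answered it in full: if $\mad(G)<a_1+\dots+a_t$, then there is a partition with $\mad(G[V_i])<a_i$ for all $i$.
They observed that complete graphs prevent one from allowing equality in the assumption.
Our main result is that complete graphs and odd cycles are the only obstacles.

\begin{theorem}\label{mainres}
Let $t\ge2$, let $a_1,\dots,a_t$ be positive reals with sum $m$, and let $G$ be a graph with $\mad(G)\le m$.
Then $V(G)$ has a partition $V_1\uplus\dots\uplus V_t$ with $\mad(G[V_i])<a_i$ for all $i$ if and only if neither of the following holds:
\begin{itemize}
\item all $a_i$ are integers and $G$ contains $K_{m+1}$;
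\item $t=2$, $a_1=a_2=1$ and $G$ contains an odd cycle.
\end{itemize}
\end{theorem}

For $a_1=\dots=a_t=1$ this gives Brooks' theorem \cite{Brooks}.
We deduce Theorem \ref{mainres} from Theorem \ref{general}, in which every vertex has its own real bound for every part.
That theorem generalizes both the result of \cite{GKKLP} and the variable degeneracy theorem of Borodin, Kostochka and Toft \cite{BKT}. It also yields a list version of Theorem \ref{mainres}.

The proof in \cite{GKKLP} comes with no bound on the running time. We give two algorithms.
The first one makes the inequality of Nadara and Smulewicz strict in every case where this is possible.

\begin{theorem}\label{strict}
Let $G$ be a graph, $m=\mad(G)$, and let $k<m$ be a positive integer.
There is a set $S\subseteq V(G)$ such that $G[S]$ is $(k-1)$-degenerate and $\mad(G-S)<m-k$, unless $m$ is an integer and $G$ contains $K_{m+1}$, or $m=2$ and $G$ contains an odd cycle.
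In these two cases there is no such set. Otherwise it can be computed in polynomial time.
\end{theorem}

The second algorithm handles arbitrary bounds, provided that there is a little room.

\begin{theorem}\label{approx}
Let $0<\eps\le1$. Suppose that every colour $c$ has a positive rational bound $a_c$, and every vertex $v$ of $G$ has a nonempty list $L(v)$ of colours with $\sum_{c\in L(v)}a_c\ge(1+\eps)\mad(G)$.
Then a colouring from the lists in which each colour $c$ induces a graph with $\mad$ smaller than $a_c$ can be computed in time $2^{O(1/\eps)}N^{O(1)}$, where $N$ is the size of the input.
\end{theorem}

We build on several earlier ideas.
The vertex weights and the potential in Section \ref{main} are those of \cite{GKKLP}, a weighted form of an argument of Lov\'asz \cite{Lovasz}.
Our obstructions are a real-valued version of those in \cite{BKT}, and moving an uncoloured vertex around a cycle is a classical way of proving Brooks-type theorems, see \cite{CR}.
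The new point is that these moves can be made among the minimizers of the weighted potential, and that they determine the weights.
The greedy procedure in Section \ref{sec:strict} comes from \cite{NS}. The peeling in Section \ref{sec:approx} is a weighted version of an argument of Hendrey and Wood \cite{HW}.

Section \ref{Prelims} fixes the notation. Sections \ref{main}, \ref{sec:strict} and \ref{sec:approx} contain the proofs of the three theorems. In Section \ref{conclusions} we give applications and state what remains open.

\section{Preliminaries}\label{Prelims}

Graphs are finite and simple. We write $V=V(G)$ and $n=|V|$.
The number of edges of $G[X]$ is $e(X)$, and the number of edges between disjoint sets $X,Y$ is $e(X,Y)$.
Thus $\mad(G)=\max_{X\ne\emptyset}2e(X)/|X|$. Parts of a partition may be empty, and the graph with no vertices has $\mad$ equal to $-\infty$.
For a function $g$ on $V$ we put $g(X)=\sum_{v\in X}g(v)$.
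A graph is $k$-degenerate if each nonempty subgraph has a vertex of degree at most $k$.

A \emph{block} is a maximal connected subgraph with no cut vertex of its own. An \emph{end block} contains at most one cut vertex of $G$. We use Rubin's block lemma.

\begin{fact}[\cite{ERT}]\label{rubin}
Every $2$-connected graph which is neither complete nor an odd cycle contains an even cycle with at most one chord.
\end{fact}

A \emph{fractional orientation} assigns to each edge $uv$ nonnegative numbers $w(u,v)$ and $w(v,u)$ with sum $2$. The \emph{load} of $v$ is $\ell(v)=\sum_{u\in N(v)}w(u,v)$. For every $X\subseteq V$ we have
\begin{equation}\label{count}
2e(X)=\sum_{v\in X}\ \sum_{u\in N(v)\cap X}w(u,v).
\end{equation}
Positive \emph{weights} $(\pi_v)_{v\in V}$ define the fractional orientation
\[
w_\pi(u,v)=\frac{2\pi_u}{\pi_u+\pi_v},\qquad\text{which satisfies}\qquad \pi_v\,w_\pi(u,v)=\pi_u\,w_\pi(v,u).
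\]

Suppose that $2e(X)\le g(X)$ for all $X\subseteq V$. A nonempty set is \emph{tight} if equality holds for it. The \emph{core} is the union of all inclusion-minimal tight sets.

\begin{lemma}\label{core}
Minimal tight sets induce connected graphs, are pairwise disjoint, and have no edges between them.
If $T$ is the core and $Y\subseteq V\setminus T$ is nonempty, then $2e(Y)+2e(Y,T)\le g(Y)$ and $2e(Y)<g(Y)$.
\end{lemma}

\begin{proof}
The function $\rho(X)=g(X)-2e(X)$ is nonnegative and submodular. Hence two tight sets that meet have a tight intersection, and minimal tight sets are disjoint.
For disjoint $X,X'$ we have $\rho(X\cup X')=\rho(X)+\rho(X')-2e(X,X')$.
This gives the other two properties of minimal tight sets, then $\rho(T)=0$, and then $\rho(Y)\ge2e(Y,T)$.
Finally, $Y$ contains no minimal tight set, so it is not tight.
\end{proof}

\section{Proof of Theorem \ref{mainres}}\label{main}

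Fix a finite nonempty set of colours. A \emph{capacity function} $f$ on $G$ assigns a real $f_c(v)\ge0$ to each vertex $v$ and colour $c$. We write $f(v)=\sum_cf_c(v)$.
An \emph{$f$-colouring} is a colouring $\varphi$ of $V$ such that
\[
2e(X)<f_c(X)\quad\text{for every colour $c$ and every nonempty } X\subseteq\varphi^{-1}(c).
\]
In particular, a vertex never gets a colour in which its capacity is zero.

We call $(H,f)$ a \emph{hard pair} if $H$ is connected and each block $B$ of $H$ has a capacity function $f^B$ such that $f_c(v)=\sum_{B\ni v}f^B_c(v)$ for all $v$ and $c$, and each $(B,f^B)$ is of one of the following types.
\begin{itemize}
\item[(H1)] $f^B$ vanishes in all colours except one colour $c$, and $f^B_c(V(B))=2|E(B)|$.
\item[(H2)] $B$ is complete and $f^B_c\equiv n_c$, where the $n_c$ are nonnegative integers with sum $|V(B)|-1$.
\item[(H3)] $B$ is an odd cycle, $f^B_c\equiv1$ for two colours $c$, and $f^B_c\equiv0$ for the others.
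\end{itemize}
Every hard pair satisfies $f(V(H))=2|E(H)|$.

\begin{theorem}\label{general}
Let $f$ be a capacity function on $G$ with $2e(X)\le f(X)$ for all $X\subseteq V$.
Then $G$ has an $f$-colouring if and only if no induced subgraph of $G$ forms a hard pair with the restriction of $f$.
\end{theorem}

We begin with the easy direction.

\begin{lemma}\label{necessary}
If $(H,f)$ is a hard pair, then $H$ has no $f$-colouring.
\end{lemma}

\begin{proof}
Fix a colouring. We look for a \emph{witness}, which is a nonempty set $X$ of one colour $c$ with $2e(X)\ge f_c(X)$.
Suppose first that $H$ is a single block. A vertex coloured with a colour of capacity zero is a witness, so assume there is none.
Then in (H1) we take $V(H)$, in (H2) we take $n_c+1$ vertices of some colour $c$, and in (H3) we take a monochromatic edge.

Otherwise $(H,f)$ arises from two smaller hard pairs by identifying a vertex $v$ and adding its capacities. By induction each of them has a witness. If one of these avoids $v$, then it is a witness in $H$. If both contain $v$, then so is their union.
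\end{proof}

The next lemma goes back to Zermelo \cite{Zermelo} and Ford \cite{Ford}. We include a proof of the form that we need.

\begin{lemma}\label{weights}
Suppose that $2e(V)\le g(V)$ and that $2e(X)<g(X)$ for every nonempty $X\subsetneq V$.
Then there are weights $\pi$ such that $w_\pi$ has $\ell(v)\le g(v)$ for all $v$.
\end{lemma}

\begin{proof}
Assume $n\ge2$, and let $\delta>0$ be the minimum of $g(X)-2e(X)$ over nonempty $X\subsetneq V$. For $\theta\in[0,\infty)^V$ put
\[
F(\theta)=\sum_vg(v)\theta_v+2\sum_{uv\in E(G)}\log\left(e^{-\theta_u}+e^{-\theta_v}\right).
\]
Subtracting $\min_v\theta_v$ from all coordinates does not increase $F$, since $g(V)\ge2e(V)$.
If $\min_v\theta_v=0$ and $X_\tau=\{v:\theta_v>\tau\}$, then
\[
F(\theta)\ge\sum_vg(v)\theta_v-2\sum_{uv\in E(G)}\min(\theta_u,\theta_v)=\int_0^\infty\big(g(X_\tau)-2e(X_\tau)\big)\,d\tau\ge\delta\max_v\theta_v.
\]
Hence $F$ attains its minimum. There all partial derivatives are nonnegative, and for $\pi_v=e^{\theta_v}$ we have $\partial F/\partial\theta_v=g(v)-\ell(v)$.
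\end{proof}

Fix weights $\pi$ and write $w=w_\pi$. For later use we allow the numbers $f_c(v)$ to be negative in the following definitions and in Lemmas \ref{slide} and \ref{equality}. For a colouring $\varphi$ put
\[
\sigma_c(v)=f_c(v)-\sum_{u\in N(v),\,\varphi(u)=c}w(u,v),
\qquad
P(\varphi)=\sum_{uv\in E(G),\,\varphi(u)=\varphi(v)}\pi_vw(u,v)-\sum_v\pi_vf_{\varphi(v)}(v).
\]
Then $\sum_c\sigma_c(v)=f(v)-\ell(v)$.
Recolouring $v$ from $c$ to $c'$ changes $P$ by $\pi_v(\sigma_c(v)-\sigma_{c'}(v))$.
Call $\varphi$ \emph{stable} if $\sigma_{\varphi(v)}(v)=\max_c\sigma_c(v)$ for all $v$. If $\varphi$ is not stable, then recolouring one vertex decreases $P$.
By \eqref{count}, every set $X$ of colour $c$ satisfies
\begin{equation}\label{slack}
f_c(X)-2e(X)=\sum_{v\in X}\Big(\sigma_c(v)+\sum_{u\in N(v)\setminus X,\,\varphi(u)=c}w(u,v)\Big).
\end{equation}

The case without tight sets follows by the argument of \cite{GKKLP}.

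\begin{lemma}\label{notight}
If $f$ is a capacity function and $2e(X)<f(X)$ for all nonempty $X$, then $G$ has an $f$-colouring.
\end{lemma}

\begin{proof}
Lemma \ref{weights}, applied to $f$ decreased by a small constant, gives weights with $\ell(v)<f(v)$ for all $v$.
A colouring that minimizes $P$ is stable, so $\sigma_{\varphi(v)}(v)>0$ for all $v$. By \eqref{slack} it is an $f$-colouring.
\end{proof}

In the next two lemmas we assume that $\ell(v)=f(v)$ for all $v$.
A vertex $v$ is \emph{tied} if $\sigma_c(v)=0$ for all $c$. A monochromatic component is \emph{bad} if all its vertices are tied.
In a stable colouring we have $\sigma_{\varphi(v)}(v)\ge0$, with equality only if $v$ is tied.
So the right side of \eqref{slack} is nonnegative, and it vanishes only if $X$ is a union of bad components.
Hence \emph{a stable colouring without bad components is an $f$-colouring}.

The \emph{score} of a colouring is the pair consisting of $P(\varphi)$ and the number of bad components. Scores are compared lexicographically.
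A \emph{position} is a pair $(\varphi,v)$ such that $\varphi$ is stable and $v$ lies in a bad component. We call $v$ the \emph{hole}.
A \emph{slide} along an edge $vu$ replaces $(\varphi,v)$ by $(\varphi',u)$, where $\varphi'$ arises from $\varphi$ by giving $v$ the colour $\varphi(u)$.
It helps to think of the hole as uncoloured, so that the colour of $u$ moves to $v$ and $u$ becomes the hole.

\begin{lemma}\label{slide}
Let $(\varphi',u)$ arise from a position $(\varphi,v)$ by a slide. Then the score of $\varphi'$ is at most that of $\varphi$.
If it is equal and $\varphi'$ is stable, then $(\varphi',u)$ is a position.
\end{lemma}

\begin{proof}
Let $c=\varphi(u)$. We may assume that $c\ne\varphi(v)$. Since $v$ is tied, $P(\varphi')=P(\varphi)$.

Let $K$ be a bad component of $\varphi'$ that avoids $v$, and suppose that some $y\in K$ is adjacent to $v$.
Then $\varphi(y)\ne c$. As $y$ is tied in $\varphi'$, in $\varphi$ we have $\sigma_c(y)=w(v,y)>0$ and $\sigma_{c'}(y)\le0$ for all $c'\ne c$.
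This contradicts the stability of $\varphi$. So $K$ contains no neighbour of $v$, and therefore $K$ is also a bad component of $\varphi$.

Thus the number of bad components that avoid $v$ does not grow. The component of $v$ was bad in $\varphi$. Hence the total number does not grow either, and it drops unless the component of $v$ is bad in $\varphi'$. This component contains $u$.
\end{proof}

\begin{lemma}\label{equality}
If $G$ is connected, then either some stable colouring has no bad component, or $(G,f)$ is a hard pair.
\end{lemma}

\begin{proof}
Take a colouring of the smallest score. It is stable, and we may assume that it has a bad component, which gives us a position.
By Lemma \ref{slide}, every sequence of slides from this position leads to a position. We consider only the positions reached in this way.
The hole can be brought to any vertex, and it is always tied. So whenever the hole is at $v$,
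\begin{equation}\label{tied}
f_c(v)=\sum_{u\in N(v),\,\varphi(u)=c}w(u,v)\qquad\text{for every colour }c.
\end{equation}

Suppose that the hole is at the vertex $v_0$ of a cycle $Z=v_0v_1\dots v_r$, and that $v_i$ has colour $c_i$ for $1\le i\le r$.
A \emph{rotation} slides the hole once around $Z$, starting towards $v_1$. It replaces $(c_1,\dots,c_r)$ by $(c_2,\dots,c_r,c_1)$ and changes no colour outside $Z$.

\medskip\noindent
\textbf{Claim 1.} \emph{If $v_0$ has exactly two neighbours on $Z$ and the $c_i$ are not all equal, then $Z$ is odd, the $c_i$ alternate between two colours, and $\pi_{v_1}=\pi_{v_r}$.}

\smallskip
Let $\alpha=w(v_1,v_0)$ and $\beta=w(v_r,v_0)$, and let $\mathbf 1_c$ be the unit vector of colour $c$.
Apply \eqref{tied} after each of $r$ rotations. It shows that $\alpha\mathbf 1_{c_{i+1}}+\beta\mathbf 1_{c_i}$ does not depend on $i$, with indices taken modulo $r$.
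Hence the set $\{c_i,c_{i+1}\}$ does not depend on $i$, and it has two elements. So the colours alternate and $r$ is even. Comparing two consecutive values of $i$ gives $\alpha=\beta$, that is, $\pi_{v_1}=\pi_{v_r}$. This proves the claim.

\medskip
Let $B$ be a block and let $x$ be the vertex of $B$ nearest to the hole. The \emph{content} of $B$ is the multiset of colours on $V(B)\setminus\{x\}$.
A slide along an edge of $B$ preserves the content. Any other slide takes place in the component of $G-E(B)$ that contains $x$. This component contains no other vertex of $B$, so again the content is preserved.
Thus the content of $B$ is the same in all positions.

\medskip\noindent
\textbf{Claim 2.} \emph{If the content of $B$ has at least two colours, then $B$ is complete or an odd cycle.}

\smallskip
Suppose not. Then $B$ is $2$-connected, and by Fact \ref{rubin} it contains an even cycle $Z$ with at most one chord. Bring the hole to $Z$.

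We first arrange that two colours appear on the vertices of $Z$ other than the hole.
If all these vertices have colour $c$, then some $z\in V(B)\setminus V(Z)$ has another colour.
By $2$-connectivity there is a path $Q$ through $z$ with distinct ends $x,y$ on $Z$ and no other vertex on $Z$.
Slide the hole along $Z$ to $x$. Consider the cycle that goes from $x$ to $y$ along $Z$ and returns along $Q$.
Rotate around it until a colour other than $c$ first arrives at $y$. At that moment all vertices of $Z$ other than $x$ and $y$ still have colour $c$, as required.

Now slide the hole along $Z$ to a vertex that is not an end of a chord. There are still two colours on $Z$, and Claim 1 contradicts the parity of $Z$. This proves Claim 2.

\medskip
For $v\in V(B)$, take a position with the hole at $v$ and let $f^B_c(v)$ be the part of the sum in \eqref{tied} that comes from the edges of $B$.
We check that this does not depend on the position and that $(B,f^B)$ is of one of the three types. Then \eqref{tied} shows that $(G,f)$ is hard.

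If the content of $B$ has at most one colour $c$, then $f^B_c(v)=\sum_{u\in N(v)\cap V(B)}w(u,v)$ and the other values are zero. By \eqref{count} this is type (H1).
Assume now that the content has at least two colours, so $|V(B)|\ge3$ and Claim 2 applies.

Let $B$ be an odd cycle. By Claim 1 the content has exactly two colours. Wherever the hole is on $B$, its two neighbours on $B$ have different colours and equal weights.
Since $B$ is odd, $\pi$ is constant on $B$. So $w\equiv1$ on $B$, and we get type (H3).

Let $B$ be complete, with the hole at $v\in V(B)$. If $x,y\in V(B)\setminus\{v\}$ have different colours, then Claim 1 for the triangle $vxy$ gives $\pi_x=\pi_y$.
As at least two colours appear, $\pi$ is constant on $V(B)\setminus\{v\}$. This holds for every $v\in V(B)$, so $\pi$ is constant on $B$.
Hence $w\equiv1$ on $B$ and $f^B_c(v)$ is the multiplicity of $c$ in the content. This is type (H2).
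\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
One direction is Lemma \ref{necessary}. Assume that no induced subgraph forms a hard pair, and let $T$ be the core for the function $v\mapsto f(v)$.
For a minimal tight set $X$, Lemma \ref{weights} gives weights on $G[X]$ with $\ell(v)\le f(v)$ for all $v\in X$.
Both sides sum to $2e(X)$, so equality holds everywhere. By Lemmas \ref{core} and \ref{equality}, each such $G[X]$ has an $f$-colouring, and together they form an $f$-colouring of $G[T]$. Let $T_c$ be its colour classes.

Choose $\eta\in(0,1)$ such that $f_c(X)-2e(X)\ge\eta|E(G)|$ for all $c$ and all nonempty $X\subseteq T_c$. For $v\notin T$ put
\[
f'_c(v)=\max\{0,\ f_c(v)-(2-\eta)|N(v)\cap T_c|\}.
\]
For nonempty $Y\subseteq V\setminus T$, Lemma \ref{core} gives $f'(Y)\ge f(Y)-(2-\eta)e(Y,T)>2e(Y)$. Here we use its first inequality if $e(Y,T)>0$ and its second one otherwise.
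So $G-T$ has an $f'$-colouring by Lemma \ref{notight}.

We claim that the two colourings together form an $f$-colouring. Let $X$ have colour $c$, and let $X_1=X\cap T$ and $X_2=X\setminus T$. We may assume $X_2\ne\emptyset$.
Every $v\in X_2$ has $f'_c(v)>0$, so $2e(X_2)<f'_c(X_2)\le f_c(X_2)-(2-\eta)e(X_1,X_2)$. Therefore
\[
f_c(X)-2e(X)>f_c(X_1)-2e(X_1)-\eta\,e(X_1,X_2)\ge0.\qedhere
\]
\end{proof}

Theorem \ref{mainres} is the case of equal lists in the following corollary.

\begin{corollary}\label{lists}
Let $m>0$ and $\mad(G)\le m$. Suppose that every colour $c$ has a real bound $a_c>0$, and every vertex $v$ has a finite list $L(v)$ of at least two colours with $\sum_{c\in L(v)}a_c\ge m$.
Then $G$ has a colouring from the lists in which each colour $c$ induces a graph with $\mad$ smaller than $a_c$ if and only if $G$ has no subgraph $B$ of the following kind.
All vertices of $B$ have the same list $L_0$, we have $\sum_{c\in L_0}a_c=m$, all $a_c$ with $c\in L_0$ are integers, and either $B=K_{m+1}$, or $m=2$ and $B$ is an odd cycle.
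\end{corollary}

\begin{proof}
Put $f_c(v)=a_c$ for $c\in L(v)$ and $f_c(v)=0$ otherwise. The colourings in question are exactly the $f$-colourings.
A subgraph $B$ as above is a hard pair of type (H2) or (H3), so it rules them out.

Conversely, if there is no $f$-colouring, then Theorem \ref{general} gives an induced subgraph $H$ that forms a hard pair.
Since $f(V(H))=2|E(H)|\le m|V(H)|$, every vertex of $H$ has $f(v)=m$.
Take an end block $B$ of $H$ and a vertex $v$ of $B$ which is not a cut vertex of $H$. Then $f^B_c(v)=f_c(v)$ for all $c$, and at least two of these numbers are positive.
So $B$ is of type (H2) or (H3). Hence every $x\in V(B)$ satisfies $f_c(x)\ge f^B_c(x)=f_c(v)$ for all $c$. Both sides sum to $m$, so they are equal, and $B$ is as described.
\end{proof}

\section{Proof of Theorem \ref{strict}}\label{sec:strict}

A $(k-1)$-degenerate induced subgraph contains at most $k$ vertices of a copy of $K_{m+1}$, and the other vertices of the copy have average degree at least $m-k$.
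If $m=2$, then $k=1$, and the set $S$ would make $G$ bipartite. So in the two exceptional cases there is no set $S$.
From now on we assume that $G$ is not exceptional.

The weights from Lemma \ref{weights} may differ by exponential factors, so we do not minimize $P$ on the whole graph. We use the following orientation instead.

\begin{lemma}\label{heights}
Let $g$ and $\delta\in[0,1)$ be rational, with $2e(X)+\delta\,e(X,V\setminus X)\le g(X)$ for all $X\subseteq V$.
In polynomial time one can compute a fractional orientation $w\ge\delta$ with $\ell(v)\le g(v)$ for all $v$, and numbers $p(v)$ such that $w(u,v)-1$ has the same sign as $p(u)-p(v)$ for every edge $uv$.
\end{lemma}

\begin{proof}
Give $\delta$ from each edge to each of its ends. By the max-flow min-cut theorem, the remaining amounts $2-2\delta$ can be distributed within the bounds $g$ if $(2-2\delta)e(X)\le g(X)-\delta\sum_{v\in X}\deg(v)$ for all $X$. This is our assumption.

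Among the resulting orientations, minimize $\frac12\sum_{uv\in E(G)}(w(u,v)-1)^2$. Convex quadratic programs can be solved exactly in polynomial time \cite{KTK}, and Lagrange multipliers can then be found by linear programming.
Let $p(v)$ be the multiplier of the constraint $\ell(v)\le g(v)$. The optimality conditions say that $w(u,v)-1$ is the point of $[\delta-1,1-\delta]$ closest to $p(u)-p(v)$.
\end{proof}

When all weights are equal, the proof of Lemma \ref{equality} is an algorithm.

\begin{lemma}\label{block}
Let $H$ be a $2$-connected graph on at most $n$ vertices which is neither complete nor an odd cycle. Let $k_v$, for $v\in V(H)$, be integers with $|k_v|\le n$, and suppose that $0<k_v<\deg_H(v)$ for some $v$.
In time polynomial in $n$ one can compute $A\subseteq V(H)$ such that:
\begin{itemize}
\item[(a)] every nonempty $X\subseteq A$ has a vertex $v$ with fewer than $k_v$ neighbours in $X$;
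\item[(b)] every vertex $v\notin A$ has at least $k_v$ neighbours in $A$;
\item[(c)] every component of $H-A$ has a vertex $v$ with more than $k_v$ neighbours in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Use two colours, $\pi\equiv1$, $f_1(v)=k_v$ and $f_2(v)=\deg_H(v)-k_v$. Let $A$ be the first class of a stable colouring without bad components.
Then (a) follows from $2e(X)<f_1(X)$. For $v\notin A$ we have $\sigma_1(v)\le0$, and the inequality is strict unless $v$ is tied. This gives (b) and (c).

The score takes polynomially many values, so it suffices to show how to decrease it.
This is immediate if the colouring is not stable. Otherwise there is a bad component, and so we have a position.
Slide the hole to a vertex with $0<k_v<\deg_H(v)$. If we are still in a position, then \eqref{tied} shows that the content of $H$ has both colours.
Now perform the $O(n^2)$ slides from the proof of Claim 2, including the rotations from Claim 1.
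They cannot all lead to positions, since this gave a contradiction. By Lemma \ref{slide}, the first slide that does not lead to a position either decreases the score or gives an unstable colouring of the same score. In both cases we can decrease the score.

To find the cycle $Z$, keep deleting vertices of $H$ while some block that is neither complete nor an odd cycle remains. By Fact \ref{rubin}, what is left is an even cycle with at most one chord.
\end{proof}

By the \emph{greedy rule} we mean the following: the vertices are scanned in some order, and a vertex is put into $S$ if and only if it has fewer than $k$ earlier neighbours in $S$.
Tight sets now refer to the constant function $m$. Since $m$ is a fraction with denominator at most $n$, every positive number of the form $im+j$ with $i,j\in\mathbb Z$ is at least $1/n$.

\begin{lemma}\label{balanced}
Theorem \ref{strict} holds if $V$ is the only tight set.
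\end{lemma}

\begin{proof}
The graph $G$ is connected. Apply Lemma \ref{heights} with $g\equiv m$ and $\delta=n^{-3}$. All loads are equal to $m$, because they sum to $mn$.
Call an edge $uv$ \emph{flat} if $p(u)=p(v)$, or equivalently $w(u,v)=1$.

We will construct $S$ so that every $v\notin S$ has at least $k$ neighbours $u\in S$ with $p(u)\ge p(v)$. Then for nonempty $Y\subseteq V\setminus S$,
\[
(m-k)|Y|-2e(Y)=\sum_{v\in Y}\Big(\sum_{u\in N(v)\setminus Y}w(u,v)-k\Big)\ge0.
\]
Call $Y$ \emph{closed} if equality holds. We have to avoid closed sets.
As $w>0$, each vertex $v$ of a closed set $Y$ has exactly $k$ neighbours outside $Y$. They all lie in $S$ and are joined to $v$ by flat edges.
If $v$ was handled by the greedy rule in an order of nonincreasing $p$, then they are all earlier than $v$.

\medskip\noindent
\emph{Case 1: there is an edge $rz$ which is not flat, and $r$ is not a cut vertex.}
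Order the vertices by nonincreasing $p$. Among vertices with equal $p$, put $r$ first and order the others by nonincreasing distance from $z$ in $G-r$. Apply the greedy rule. Clearly $G[S]$ is $(k-1)$-degenerate.

Suppose that $Y$ is closed. No flat edge joins $r$ to an earlier vertex, so $r\notin Y$. As $rz$ is not flat, $z\notin Y$.
Let $v\in Y$ be closest to $z$ in $G-r$, and let $u$ be a neighbour of $v$ which is closer. Then $u\notin Y$, so $uv$ is flat and $u$ is earlier than $v$. This contradicts the choice of the order.

\medskip\noindent
\emph{Case 2: both ends of every edge that is not flat are cut vertices.}
Let $H$ be an end block and let $x$ be its cut vertex, or any vertex if $H=G$.
All edges of $H$ are flat. So $p$ is constant on $H$, and every vertex of $H-x$ has degree $m$ in $H$.
In particular $m\ge2$ is an integer and $H$ is $2$-connected. Since $G$ is not exceptional, $H$ is neither complete nor an odd cycle.

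Order the vertices by nonincreasing $p$. Among vertices with equal $p$, put those of $H$ last and order the others by nonincreasing distance from $x$.
Apply the greedy rule to the vertices outside $H$, and treat $H$ as a whole when it is reached.
At that moment let $k_v$ be $k$ minus the number of neighbours of $v$ that are already in $S$, so that $k_v=k$ for $v\ne x$. Add to $S$ the set $A$ from Lemma \ref{block}.
By (a), $G[S]$ is $(k-1)$-degenerate. By (b), the vertices of $H-A$ have the required $k$ neighbours in $S$.

Suppose that $Y$ is closed. If $Y$ meets $H$, then it contains a whole component of $H-A$. By (c) it contains a vertex with more than $k$ neighbours in $S$, which is impossible.
Otherwise let $v\in Y$ be closest to $x$, and let $u$ be a neighbour of $v$ which is closer. As in Case 1, the edge $uv$ is flat and $u$ is earlier than $v$, contrary to the choice of the order.
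\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
For each vertex, the smallest tight set containing it (if any) can be found by a minimum cut computation. So we can compute the minimal tight sets and the core $T$.
Apply Lemma \ref{balanced} to each minimal tight set. There are no edges between these sets, so we obtain a suitable set $S$ for $G[T]$.

Let $\eta=n^{-3}$ and put $g(v)=m-(2-\eta)|N(v)\cap T|-\eta/n$ for $v\notin T$.
By Lemma \ref{core}, every nonempty $Y\subseteq V\setminus T$ satisfies $m|Y|-2e(Y)-(2-\eta)e(Y,T)\ge\eta$, and hence $2e(Y)\le g(Y)$.
Apply Lemma \ref{heights} to $G-T$ with $\delta=0$. Extend $S$ by the greedy rule, scanning $V\setminus T$ after $T$ in order of nonincreasing $p$. Then $G[S]$ is still $(k-1)$-degenerate.

For $v\notin T$ we have
\[
\sum_{u\in N(v)\setminus T}w(u,v)+(2-\eta)|N(v)\cap T|<m.
\]
If $v\notin S$, then each of its $k$ or more earlier neighbours in $S$ contributes at least $1$ to the left side.
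Let $Y\subseteq V\setminus S$, and put $Y_1=Y\cap T$ and $Y_2=Y\setminus T$. We may assume $Y_2\ne\emptyset$. Summing over $Y_2$ gives
$2e(Y_2)+(2-\eta)e(Y_1,Y_2)<(m-k)|Y_2|$.
Also $2e(Y_1)+\eta\,e(Y_1,Y_2)\le(m-k)|Y_1|$, because $(m-k)|Y_1|-2e(Y_1)\ge1/n$ when $Y_1\ne\emptyset$.
Adding the two inequalities gives $2e(Y)<(m-k)|Y|$.
\end{proof}

\section{Proof of Theorem \ref{approx}}\label{sec:approx}

After decreasing $\eps$ by a factor of at most $2$, we may assume that $1/\eps$ is an integer.
Let $m=\min_v\sum_{c\in L(v)}a_c/(1+\eps)$, so that $m>0$ and $\mad(G)\le m$.
Replacing each $a_c$ by $\min(a_c,2m)$ keeps all list sums at least $(1+\eps)m$, so we may assume that $a_c\le2m$.

We look for a set $U$ that can be coloured last using weights of bounded ratio. For $U\subseteq V$, weights $\pi$ and $v\in U$ put
\[
\ell_U(v)=\sum_{u\in N(v)\cap U}w_\pi(u,v)+2|N(v)\setminus U|.
\]
In Algorithm \ref{alg} we use $M=8/\eps^2$, $\lambda=1+\eps$ and $\pi_v=\lambda^{h(v)}$.

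\begin{algorithm}[ht]
\caption{}\label{alg}
\begin{algorithmic}
\Function{Peel}{$G,m,\eps$}
\State $U\gets V(G)$ and $h(v)\gets0$ for all $v$
\While{some $v\in U$ has $\ell_U(v)>(1+\eps/2)m$}
\State $h(v)\gets h(v)+1$
\If{$h(v)=M$} $U\gets U\setminus\{v\}$
\EndIf
\EndWhile
\State \Return $U,\pi$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{peel}
If $n\ge1$ and $\mad(G)\le m$, then Algorithm \ref{alg} stops after at most $nM$ iterations. It returns a nonempty set $U$ such that $1\le\pi_v\le e^{8/\eps}$ and $\ell_U(v)\le(1+\eps/2)m$ for all $v\in U$.
\end{lemma}

\begin{proof}
Everything except $U\ne\emptyset$ is clear. Suppose that $U$ becomes empty.
Whenever $h(v)$ is increased, charge each edge at $v$ with its current contribution to $\ell_U(v)$. The total charge exceeds $nM(1+\eps/2)m$.

Consider an edge $uv$, where $u$ leaves $U$ first and $h(v)=M-d$ at that moment.
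Until then the difference $h(v)-h(u)$ walks from $0$ to $-d$, with $M-d$ steps up and $M$ steps down.
Put $q(j)=2/(1+\lambda^j)$. A step from $j$ to $j+1$ is charged $q(j)$, and a step from $j+1$ to $j$ is charged $2-q(j+1)$.
Pair each step up with a step down between the same two values. A pair is charged
\[
2+q(j)-q(j+1)\le2+\frac{2\eps\lambda^j}{(1+\lambda^j)^2}\le2+\frac\eps2.
\]
The unpaired steps go down from $0,-1,\dots,-d+1$. They are charged $q(0)+\dots+q(d-1)\le2\lambda/\eps\le4/\eps$ in total.
The last $d$ increases of $h(v)$ are charged $2$ each. So the edge is charged at most $(2+\eps/2)M+4/\eps=(2+\eps)M$.
There are at most $mn/2$ edges, which contradicts the lower bound on the total charge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Compute $U$ and $\pi$, and colour $G-U$ recursively with the same value of $m$.
For $v\in U$ and $c\in L(v)$, let $f_c(v)$ be $a_c$ minus twice the number of neighbours of $v$ outside $U$ that have colour $c$.
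Colour $U$ arbitrarily from the lists, and define $\sigma$ and $P$ on $G[U]$ as in Section \ref{main}.
For every $v\in U$ we always have
\[
\sum_{c\in L(v)}\sigma_c(v)\ge(1+\eps)m-\ell_U(v)\ge\eps m/2.
\]
So if $t$ is the number of colours, then some $c\in L(v)$ has $\sigma_c(v)\ge\eps m/(2t)$.

As long as some $v\in U$ has $\sigma_{\varphi(v)}(v)\le0$, recolour it with such a colour $c$. Each recolouring decreases $P$ by at least $\eps m/(2t)$.
Since $|f_c(v)|\le2m$ and $\ell_U(v)\le2m$, we have $|P|\le4mne^{8/\eps}$. So there are at most $16nte^{8/\eps}/\eps$ recolourings.

At the end, \eqref{slack} shows that every set $X$ of colour $c$ that meets $U$ satisfies
$2e(X\cap U)+2e(X\cap U,X\setminus U)<a_c|X\cap U|$.
Together with the bound for $X\setminus U$ this gives $2e(X)<a_c|X|$.
There are at most $n$ recursive calls, and all numbers have size polynomial in $N$ and $1/\eps$.
\end{proof}

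\section{Conclusions and open problems}\label{conclusions}

Theorem \ref{general} contains the theorem of Borodin, Kostochka and Toft \cite{BKT}, which concerns connected graphs and integer capacities with $f(v)\ge\deg(v)$.
In that setting only $V$ can be tight. If $(G,f)$ is hard, then removing end blocks one by one shows that $f^B(v)=\deg_B(v)$ for all $B$ and $v$, so we get their obstructions.
Otherwise there is an $f$-colouring, and in it every nonempty set of colour $c$ has a vertex $v$ with fewer than $f_c(v)$ neighbours in that set.

A colouring has \emph{clustering} $s$ if each monochromatic component has at most $s$ vertices.
Hendrey and Wood \cite{HW} proved that graphs with $\mad(G)<\frac{2s}{s+1}k$ can be coloured from any lists of size $k$ so that each colour class has maximum degree at most $s-1$.
In \cite{GKKLP} clustering $s$ was obtained under the same assumption, for equal lists. We get both at once, and we may allow equality.

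\begin{corollary}\label{clustered}
Let $k,s\ge2$ be integers. Every graph with $\mad(G)\le\frac{2s}{s+1}k$ can be coloured from any lists of size $k$ so that each monochromatic component is a tree on at most $s$ vertices.
\end{corollary}

\begin{proof}
Apply Corollary \ref{lists} with all $a_c$ equal to $\frac{2s}{s+1}$. This is not an integer, so there are no exceptions.
A graph with $\mad$ below this value contains no cycle and no tree on $s+1$ vertices.
\end{proof}

It follows that graphs with $\mad(G)\le m$ are $(\lfloor m/2\rfloor+1)$-choosable with clustering bounded in terms of $m$. (For $m<2$ the components of $G$ are already bounded.)
This number of colours is optimal by a construction of Havet and Sereni \cite{HS}, and it improves the bound $\lfloor2m/3\rfloor+1$ of \cite{HW}.
The existence of these colourings needs only Lemma \ref{notight}, and for fixed $m$ Theorem \ref{approx} finds them in polynomial time.

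The case of equality matters for triangulations of the torus and the Klein bottle, whose average degree is exactly $6$.

\begin{corollary}
Let $G$ be a graph embeddable in the torus or in the Klein bottle. Then $G$ can be coloured from any lists of size $4$ so that each monochromatic component is a path on at most $3$ vertices.
If $G$ does not contain $K_7$, then $V(G)=A\uplus B$ with $\mad(G[A])<3$ and $\mad(G[B])<3$.
\end{corollary}

\begin{proof}
Euler's formula gives $\mad(G)\le6$. Apply Corollary \ref{clustered} with $k=4$ and $s=3$, and Theorem \ref{mainres} with $a_1=a_2=3$.
\end{proof}

We leave two problems open.
First, we do not know whether the partition in Theorem \ref{mainres} can always be computed in polynomial time. Theorem \ref{approx} gives this when $\eps=\Omega(1/\log N)$, and Theorem \ref{strict} controls only the degeneracy of one of the two parts.
Second, we expect that once the exceptions are excluded, the threshold can be raised by a constant.

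\begin{conjecture}
For every $t\ge2$ and all positive reals $a_1,\dots,a_t$ with sum $m$ there is $\delta>0$ such that Theorem \ref{mainres} remains true, with the same exceptions, for all graphs with $\mad(G)\le m+\delta$.
\end{conjecture}

For $a_1=\dots=a_t=1$ this follows from Gallai's bound on the number of edges in critical graphs \cite{Gallai}. For $t=2$ and $a_1=a_2=\frac43$ it follows from \cite{BKY}.

\end{document}
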